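# A short proof of the minimax rate for batched nonparametric contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Ma showed that the minimax regret of two-armed nonparametric contextual bandits with $M$ batches is $T^{(1-\gamma)/(1-\gamma^M)}$, up to logarithmic factors. We give a short, self-contained proof that bounds the probability of error at one fixed context. A single use of Pinsker's inequality gives the lower bound for both fixed and adaptive grids, with no loss in $M$. Two tail bounds give the upper bound for Jiang and Ma's own algorithm. In a separate section, a different policy removes the logarithms. This determines the minimax regret up to constants independent of $T$ and $M$.

## 1. Setting and results

### The model

The triples $(X_t,Y_t^{(1)},Y_t^{(-1)})$, $1\le t\le T$, are i.i.d. The context law $P_X$ has a density on $[0,1]^d$ with values in $[\underline c,\bar c]\subset(0,\infty)$. Rewards lie in $[0,1]$. Put
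$$f^{(k)}(x)=\mathbb E[Y_t^{(k)}\mid X_t=x],\qquad \Delta=f^{(1)}-f^{(-1)}.$$
Fix $\beta\in(0,1]$ and $\alpha>0$ with $\alpha\beta\le1$. An *instance* is a law satisfying
$$|f^{(k)}(x)-f^{(k)}(y)|\le L\|x-y\|_2^\beta,\qquad P_X(0<|\Delta|\le\delta)\le D\delta^\alpha\quad(\delta>0).$$
A margin condition with constant $D_0$, imposed only for $\delta\le\delta_0$, implies this one with $D=\max(D_0,\delta_0^{-\alpha})$.

An *$M$-batch policy* uses a grid $0=t_0\le t_1\le\dots\le t_M=T$ and may use an independent random seed. It chooses $t_i$ from the observations up to round $t_{i-1}$. In round $t\in(t_{i-1},t_i]$ it plays $\pi_t(X_t)\in\{\pm1\}$. The rule $\pi_t$ depends on the seed, the earlier contexts, and the rewards received up to round $t_{i-1}$. Empty batches are only a convenience, since a fixed grid can be padded with unused points. The regret is
$$R=\mathbb E\sum_{t=1}^T\Big(\max_k f^{(k)}(X_t)-f^{(\pi_t(X_t))}(X_t)\Big).$$

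Throughout, $T\ge3$, $1\le M\le T$, and
$$\kappa=2\beta+d,\qquad \gamma=\frac{\beta(1+\alpha)}{\kappa}<1,\qquad b=T^{\frac{1-\gamma}{1-\gamma^M}}.$$
The constants in $\lesssim,\gtrsim,\asymp$ never depend on $T$, $M$, or the instance.

### Previous results

The fully online rate is $T^{1-\gamma}$ [RZ, PR]. The main theorem of Jiang and Ma [JM1, Theorems 1–3] consists of three bounds:

- Every fixed-grid policy has worst-case regret $\gtrsim b$.
- Every adaptive-grid policy has worst-case regret $\gtrsim M^{-O(1)}b$.
- Their algorithm BaSEDB has regret $\lesssim b\log^2T$ when $M\lesssim\log T$.

Their later paper [JM2] states the bounds $M^{-4}b$ and $Mb\log T$, in a setting with more general context supports. For $\beta=1$, Arya [A] states the upper bound $Mb(\log T)^\gamma$ for a nearest-neighbour policy. A polynomial loss in $M$ also appears in adaptive-grid lower bounds for finite-armed and kernelized bandits [GHRZ, MCS].

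### What is new

**Theorem 1.**

**(a)** *Let $P_X$ be uniform, $a=\min(L/2,1/12)$, and $D\ge4da^{-\alpha}$. Every $M$-batch policy has $R\gtrsim b$ on some instance.*

**(b)** *On every instance, BaSEDB has $R\lesssim\min(M,\log\log T)\cdot b\log T$.*

This implies all three bounds of [JM1]. It also implies their Corollary 1, because $b\le eT^{1-\gamma}$ once $\gamma^M\le1/\log T$. A condition on $D$ of the same form is implicit in their construction. It can be dropped unless $d=\alpha\beta=1$; see the remark in Section 3. Their further results on static binning and unknown $\alpha$ are not treated here.

The proof of Theorem 1 occupies Sections 2–4. It is simpler in the following ways.

- One argument replaces the two lower-bound proofs. It needs no inferior-sampling-rate lemma and no overlap integrals. We delete one bump from the reward function, after which its sign is independent of everything the policy sees.
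- The upper bound needs no regret decomposition over a tree, no conditioning on good events of ancestors, and no union bound over cells.

The next result is not needed for Theorem 1. It answers the question in [JM1] about closing the logarithmic gap.

**Theorem 2.** *Some randomized $M$-batch policy with a fixed grid has $R\lesssim b$ on every instance.*

To my knowledge, both Theorem 2 and the removal of the loss in $M$ in Theorem 1(a) are new.

**Borrowed ideas.** Bumps with random signs come from [AT, RZ]. The events $E_m$ below come from [GHRZ], and placing several scales in one instance comes from [JM1]. Identity (1) is standard; compare [A, Lemma 1]. Making late batches dominate the regret is used for an upper bound in [MCS]. Section 5 combines exploration that decays with the estimated gap [AL] with scale-dependent confidence levels, as in [PR].

## 2. Preliminaries

Since $\pi_t$ is independent of $X_t$,
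$$R=\sum_{t=1}^T\int|\Delta(x)|\;\mathbb P\big(\pi_t(x)\ne\operatorname{sgn}\Delta(x)\big)\,P_X(dx).\tag{1}$$
The margin condition gives
$$\int_{|\Delta|\le\delta}|\Delta|\,dP_X\le D\delta^{1+\alpha}.\tag{2}$$
Let $\bar\Delta_C$ be the $P_X$-average of $\Delta$ over a cube $C$ of side $h$. Then $|\bar\Delta_C-\Delta(x)|\le Hh^\beta$ for $x\in C$, where $H=2Ld^{\beta/2}$.

Put $T_i=b^{(1-\gamma^i)/(1-\gamma)}$, so that $T_0=1$, $T_M=T$ and $T_i=bT_{i-1}^\gamma$. For any $\lambda>0$, the tilted sequence $N_i=\lambda^{M-i}T_i$ still ends at $T$, and
$$N_iN_{i-1}^{-\gamma}=\frac b\lambda\,\lambda^{(1-\gamma)(M-i+1)}.\tag{3}$$

The only outside facts we use are these textbook inequalities.

- **Pinsker.** $|P(F)-Q(F)|\le\sqrt{\mathrm{KL}(P\|Q)/2}$. Also, $\mathrm{KL}(\mathrm{Ber}(\frac12+u)\,\|\,\mathrm{Ber}(\frac12))\le4u^2$.
- **Chernoff.** A binomial variable with mean $\mu$ lies outside $[\mu/2,2\mu]$ with probability at most $2e^{-\mu/8}$.
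- **Hoeffding.** A sum of independent variables with ranges of lengths $r_s$ is at least $u$ below its mean with probability at most $\exp(-2u^2/\sum r_s^2)$.
- **Bernstein** (Section 5 only). A sum of independent $[-1,1]$-valued variables with total variance at most $V$ is more than $u$ from its mean with probability at most $2\exp(-u^2/(2V+2u))$.

## 3. The lower bound: proof of Theorem 1(a)

Give batch $m$ the weight $w_m=2^{m-M-1}$, so that $\sum_{m=1}^Mw_m<1$. Take $\lambda=2^{(3+\alpha)/(1-\gamma)}$. Then every $N_m\ge1$, and (3) becomes
$$w_m^{3+\alpha}N_mN_{m-1}^{-\gamma}=b/\lambda.\tag{4}$$

**The instances.** Let $h_m$ be the largest number of the form $2^{-k}$ not exceeding $w_m^{1/\beta}N_{m-1}^{-1/\kappa}$. Then
$$h_m\le w_m,\qquad N_{m-1}h_m^\kappa\le w_m^2,\qquad h_m^{\beta(1+\alpha)}\gtrsim w_m^{1+\alpha}N_{m-1}^{-\gamma}.\tag{5}$$
The slabs $\{w_m<x_1<2w_m\}$ of $[0,1]^d$ are disjoint. The $m$th contains $w_mh_m^{-d}$ open dyadic cubes of side $h_m$. Choose a family $\mathcal C_m$ of $\lceil w_mh_m^{\alpha\beta-d}\rceil$ of them, and call one member the *spare*. Let $S_0$ consist of the non-spare cubes of all $M$ families.

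Give each chosen cube $C$ a sign $\omega_C$ and a bump
$$\varphi_C(x)=a\operatorname{dist}(x,\mathbb R^d\setminus C)^\beta.$$
For a set $S$ of chosen cubes, take conditionally independent Bernoulli rewards with
$$f^{(-1)}=\tfrac12,\qquad f^{(1)}=\tfrac12+\sum_{C\in S}\omega_C\varphi_C.$$

We check that $S=S_0\cup\mathcal C_m$ gives an instance, for every $m$ and all signs. Each bump is $\beta$-Hölder with constant $a\le L/2$, and any two points meet at most two bumps. So smoothness holds.

For the margin, put $u=(\delta/a)^{1/\beta}$. In a cube $C$ of side $h_C$, the set $\{0<\varphi_C\le\delta\}$ lies within distance $u$ of the boundary. Since $\alpha\beta\le1$, its volume is at most
$$2d\,h_C^d\min(1,u/h_C)\le2d\,h_C^{d-\alpha\beta}(\delta/a)^\alpha.$$
Finally, $\sum_{C\in S}h_C^{d-\alpha\beta}\le2$: the cubes of $S_0$ contribute at most $\sum_iw_i$, and the one spare contributes at most $1$. So the margin condition holds.

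**Choosing the batch.** Fix a policy. Let $\mathbb P_S$ be the joint law of independent fair signs for *all* chosen cubes and a run of the policy with the bumps in $S$. Since $t_0<N_0$ and $t_M=N_M$, one of the events
$$E_m=\{t_{m-1}<N_{m-1},\ t_m\ge N_m\},\qquad1\le m\le M,$$
always occurs. Hence some $m$ has $\mathbb P_{S_0}(E_m)\ge w_m$, and in particular $N_m\le T$. Fix this $m$, and write $w=w_m$, $h=h_m$ and $S=S_0\cup\mathcal C_m$.

**Deleting one bump.** Call an event *early* if it is determined by the signs, the seed, all contexts, and the rewards of rounds $s<N_{m-1}$. Those data suffice to simulate the policy until a grid point reaches $N_{m-1}$. So $E_m$ is early. For $t\le N_m$, the event $E_m\cap\{\pi_t(x)\ne\omega_C\}$ is also early, because on $E_m$ the rule $\pi_t$ uses no reward after round $t_{m-1}$.

Deleting a cube $C\in\mathcal C_m$ from $S$ changes the law of one round by a KL divergence of at most $4\int\varphi_C^2\le4a^2h^\kappa$. Given the signs, the rounds are independent. By Pinsker's inequality and (5), every early event $F$ therefore satisfies
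$$|\mathbb P_S(F)-\mathbb P_{S\setminus\{C\}}(F)|\le\sqrt{2a^2N_{m-1}h^\kappa}\le w/8.\tag{6}$$
Applying (6) to the spare gives $\mathbb P_S(E_m)\ge7w/8$. Applying it again gives $\mathbb P_{S\setminus\{C\}}(E_m)\ge3w/4$ for every $C\in\mathcal C_m$.

Under $\mathbb P_{S\setminus\{C\}}$, the sign $\omega_C$ is independent of the run. So for $x\in C$ and $t\le N_m$,
$$\begin{aligned}\mathbb P_S(\pi_t(x)\ne\omega_C)&\ge\mathbb P_{S\setminus\{C\}}\big(E_m\cap\{\pi_t(x)\ne\omega_C\}\big)-\frac w8\\&=\frac12\,\mathbb P_{S\setminus\{C\}}(E_m)-\frac w8\ \ge\ \frac w4.\end{aligned}$$

**The regret.** Each $C\in\mathcal C_m$ has $\int\varphi_C\ge a(h/4)^\beta(h/2)^d$. By (1), (5) and (4), the regret averaged over the signs is at least a constant times
$$N_m\cdot wh^{\alpha\beta-d}\cdot h^{\beta+d}\cdot w\ \gtrsim\ w^{3+\alpha}N_mN_{m-1}^{-\gamma}=b/\lambda.$$
Some choice of signs attains at least this average. ∎

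**Remark.** The spare cube handles rounding. It matters when $d=\alpha\beta=1$, where $M$ simultaneous bumps would have a margin constant of order $M$.

If $\alpha\beta<d$, the proof works for every $D>0$. Take a small constant $\eta$, shrink all $h_m$ by a fixed power of two so that $h_m^{d-\alpha\beta}\le\eta$, and choose only $\lceil\eta w_mh_m^{\alpha\beta-d}\rceil$ cubes. This multiplies the margin constant by $\eta$ and the regret bound by a constant.

## 4. The upper bound: proof of Theorem 1(b)

Since $R\le T$, we may assume that $T$ exceeds any fixed constant.

**The algorithm.** We restate BaSEDB without its tree. For some $b'\asymp b$, put
$$g_0=\lfloor (b')^{1/\kappa}\rfloor,\qquad g_j=\lfloor g_{j-1}^\gamma\rfloor,\qquad h_i=(g_0\cdots g_{i-1})^{-1}.$$
Batch $i<M$ has length $n_i=\lfloor l_ih_i^{-\kappa}\log(Th_i^d)\rfloor$ and uses the regular partition into cells of side $h_i$. Batch $M$ takes the remaining rounds. Play always stops at round $T$. The elimination threshold is
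$$U_i(\tau)=4\sqrt{\log(2Th_i^d)/\tau}.$$
The tuning constants $l_i\asymp1$ are small enough that every cell $C$ satisfies
$$U_i(2\mu)\ge2Hh_i^\beta,\qquad\text{where }\mu=n_iP_X(C).\tag{7}$$
The calibration in [JM1] implies (7), as does $l_i\le2/(\bar cH^2)$.

Suppose the arms are alternated during the $\tau$ visits of batch $i$ to the cell containing $x$. Let $\hat\Delta$ be the sample mean of arm $1$ minus that of arm $-1$. Define the *verdict* $v_i(x)$ to be $\operatorname{sgn}\hat\Delta$ if $\tau\ge2$ and $|\hat\Delta|>U_i(\tau)$, and $0$ otherwise. The verdict is a function of the i.i.d. triples, so it is defined whether or not the alternation takes place.

At $x$, BaSEDB plays the first nonzero verdict from the previous batches. If there is none, it alternates the arms within the current cell, or plays either arm in batch $M$. The partitions are nested, so it observes every verdict it needs.

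**Sizes.** We first check that the floors are harmless. Let $G_j=(b')^{\gamma^j/\kappa}$. The map $u\mapsto u^\gamma$ is $\gamma$-Lipschitz on $[1,\infty)$, so induction gives $0\le G_j-g_j\le1/(1-\gamma)$. As $g_j\ge1$,
$$\log(G_j/g_j)\lesssim\min(\log G_j,\,1/G_j)\le\min(\log G_j,\,1/\log G_j).$$
The numbers $\log G_j$ form a geometric progression of ratio $\gamma$, so these errors have a bounded sum. Hence, for $1\le i<M$,
$$h_i^{-\kappa}\asymp T_i,\qquad\log(Th_i^d)\asymp\log T,\qquad n_i\asymp T_i\log T,\qquad\mu\asymp h_i^{-2\beta}\log T.$$

**One verdict.** Fix $x$ with $\sigma=\operatorname{sgn}\Delta(x)\ne0$, and a completed batch $i<M$. We claim that, for a constant $B$,
$$\mathbb P(v_i(x)=-\sigma)\le\frac2{Th_i^d},\qquad\text{and}\qquad\mathbb P(v_i(x)\ne\sigma)\le\frac2T\ \text{ if }|\Delta(x)|>Bh_i^\beta.\tag{8}$$

By symmetry take $\sigma=1$. Since $T_i\ge b\ge T^{1-\gamma}$, the mean $\mu$ is at least a fixed positive power of $T$. By Chernoff's bound, $\tau\in[\mu/2,2\mu]$ except with probability $1/T$.

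Condition on a set of visit times with $\tau$ in this range, and write $U=U_i(\tau)$. Then $2Hh_i^\beta\le U\lesssim h_i^\beta$, by (7) and the size of $\mu$. The sampled rewards are independent, and $\hat\Delta$ has mean $\bar\Delta_C\ge\Delta(x)-U/2$. Each arm has at least $\tau/4$ samples, so Hoeffding's inequality gives
$$\mathbb P\big(\hat\Delta\le\Delta(x)-U/2-u\big)\le e^{-\tau u^2/4}.$$
Taking $u=U/2$ proves the first claim. For the second, take $u=2\sqrt{(\log T)/\tau}\lesssim h_i^\beta$ and choose $B$ so that $3U/2+u\le Bh_i^\beta$.

**The regret.** Let batch $M'\le M$ contain round $T$, and let $n_{M'}$ now denote its actual length. An error at $x$ in batch $i+1$ requires either $v_i(x)\ne\sigma$, or $v_j(x)=-\sigma$ for some $j\le i$. Therefore
$$\sum_{t=1}^T\mathbb P(\pi_t(x)\ne\sigma)\le n_1+\sum_{i=1}^{M'-1}\Big[n_{i+1}\,\mathbb P(v_i(x)\ne\sigma)+T\,\mathbb P(v_i(x)=-\sigma)\Big].$$
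By (8), the bracket is at most $4$ when $|\Delta(x)|>Bh_i^\beta$. Otherwise it is at most $n_{i+1}+2h_i^{-d}\lesssim T_{i+1}\log T$. Now (1), (2) and $h_i^{\beta(1+\alpha)}\asymp T_i^{-\gamma}$ give
$$R\lesssim b\log T+\sum_{i=1}^{M'-1}\big(1+T_{i+1}T_i^{-\gamma}\log T\big)\lesssim M'\,b\log T.$$

Finally, if $\gamma^i\le1/\log T$, then $T_i\ge T^{1-\gamma^i}\ge T/e$. Such a batch exhausts the horizon, so $M'\lesssim\log\log T$. ∎

This completes the proof of the main theorem of [JM1].

## 5. Removing the logarithms: proof of Theorem 2

BaSEDB pays a logarithm because its verdicts are permanent. The policy below instead keeps exploring, at a rate that decreases with the apparent gap.

**Batches.** Take $\lambda=1/2$ in (3). Give batch $i$ length $n_i=\lfloor N_i\rfloor$, and stop at round $T$. The $n_i$ are nondecreasing, with $n_0=0$ and $n_M=T$. When $n_i\ge1$, let $h_i$ be the smallest number of the form $2^{-k}$ with $n_ih_i^\kappa\ge1$.

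Let $p=\alpha+3/2$, so that $p\beta\le\kappa-\beta/2$. In each round, independently draw a fair sign $\xi_t$ and an integer *level* $K_t\ge0$ with $\mathbb P(K_t\ge k)=2^{-p\beta k}$.

**Tests.** A completed nonempty batch $i$ has one test of level $k\ge0$ for each cell $C$ of the dyadic partition of side $2^kh_i\le1$. Its resolution is $\varepsilon=\varepsilon_{i,k}=(2^kh_i)^\beta$. Its statistic is
$$\hat\Delta=\frac1\nu\sum_{t\in\text{batch }i}\xi_t\big(2Y_t^{(\xi_t)}-1\big)\mathbf 1\{K_t=k,\ X_t\in C\},\qquad\nu=n_i\,\mathbb P(K_1=k)\operatorname{vol}(C).$$
As before, this is defined whether or not it is observed. Its mean is $\rho\bar\Delta_C$, where $\rho=P_X(C)/\operatorname{vol}(C)\in[\underline c,\bar c]$.

Call the test *accurate* if $|\hat\Delta-\rho\bar\Delta_C|\le\varepsilon$. The sum has variance at most $\bar c\nu$, and $\nu\varepsilon^2\gtrsim2^{(\kappa-p\beta)k}\ge2^{\beta k/2}$. Since $\varepsilon\le1$, Bernstein's inequality gives
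$$\mathbb P(\text{the test is inaccurate})\le2e^{-\nu\varepsilon^2/(2\bar c+2)}\lesssim2^{-p\beta k}.\tag{9}$$

Put $\theta=1+\bar c(H+1)$ and $A=H+(\theta+1)/\underline c\ge1$. The test *fires* if $|\hat\Delta|>\theta\varepsilon$. For $x\in C$ we have $|\bar\Delta_C-\Delta(x)|\le H\varepsilon$, so an accurate test has two properties:

- **(i)** If it fires, then $|\Delta(x)|>\varepsilon$ and $\operatorname{sgn}\hat\Delta=\operatorname{sgn}\Delta(x)$.
- **(ii)** If $|\Delta(x)|>A\varepsilon$, then it fires.

**The policy.** Fix an integer $j$ with $2^{\beta(j-1)}\ge A$. In round $t$ of batch $i+1$, at context $x$, use this rule:

> Among the available tests of batch $i$ at $x$ that fire, take the one of highest level. If it exists and its level is at least $K_t+j$, play the sign of its statistic. Otherwise *explore* by playing $\xi_t$.

A level-$k$ test is *available* if, during its own batch, the rule explores throughout its cell whenever $K_t=k$. Its statistic is then observed. Dyadic cells are nested and the $h_i$ are nonincreasing, so:

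- **(iii)** The level-$k$ test of batch $i$ at $x$ is available unless some test of batch $i-1$ at $x$, of level at least $k+j$, fires.

**One context.** Let $t$ lie in batch $i+1$, with $n_i\ge1$, and let $\Delta(x)\ne0$. We claim that
$$\mathbb P\big(\pi_t(x)\ne\operatorname{sgn}\Delta(x)\big)\lesssim\min\big\{1,\ (h_i^\beta/|\Delta(x)|)^p\big\}.\tag{10}$$
This is trivial if $|\Delta(x)|\le Ah_i^\beta$. Otherwise choose $k\ge0$ with
$$A\varepsilon_{i,k}<|\Delta(x)|\le A\varepsilon_{i,k+1}.$$
Then $\varepsilon_{i,k}<1$, so batch $i$ has a level-$k$ test at $x$. By (9), all tests at $x$ of level at least $k$ in batches $i-1$ and $i$ are accurate, except with probability $\lesssim2^{-p\beta k}$. Suppose that they are.

The tests of batch $i-1$ of level at least $k+j$ have resolution at least $A\varepsilon_{i,k+1}\ge|\Delta(x)|$. By (i), none of them fires at $x$. So the level-$k$ test of batch $i$ is available by (iii), and it fires by (ii). The highest available firing test thus has level at least $k$, and its sign is correct by (i).

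An error now requires $K_t>k-j$, which also has probability $\lesssim2^{-p\beta k}$. Since $2^{-\beta k}\lesssim h_i^\beta/|\Delta(x)|$, this proves (10).

**The regret.** Split the integral in (1) at the values $|\Delta|=2^sh_i^\beta$, $s\ge0$. By (2) and (10), one round of batch $i+1$ costs at most a constant times
$$\sum_{s\ge0}2^{-ps}(2^sh_i^\beta)^{1+\alpha}\lesssim h_i^{\beta(1+\alpha)}\lesssim N_i^{-\gamma}.$$
If $n_i=0$, the round costs at most $1\le N_i^{-\gamma}$. Summing and using (3),
$$R\lesssim\sum_{i=1}^MN_iN_{i-1}^{-\gamma}=2b\sum_{i=1}^M2^{-(1-\gamma)(M-i+1)}\lesssim b.\qquad∎$$

Under the hypotheses of Theorem 1(a), the minimax regret is therefore $\asymp T^{(1-\gamma)/(1-\gamma^M)}$, uniformly over $1\le M\le T$. In particular, adaptive grids improve on fixed grids by at most a constant factor.
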